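# Localization in the hierarchical Anderson model for every single-site distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Dyson's hierarchical Laplacian plus an arbitrary i.i.d. potential has pure point spectrum, and is dynamically localized unless the potential is deterministic. This holds at all energies, at every disorder strength and in every spectral dimension. No regularity or moment condition is imposed, so Bernoulli potentials are included. The main step is a global theorem for the renormalization group: every non-degenerate law flows to the trivial fixed point. We also prove the non-concentration estimate conjectured by von Soosten and Warzel for all bounded, continuous, positive densities, including Gaussians, in every dimension.

## 1. Introduction

A *block of height* $r$ is a set $\{k2^r,\dots,(k+1)2^r-1\}\subset\mathbb N_0$. Let $B_r(x)$ be the block of height $r$ containing $x$, and let $d(x,y)=\min\{r:y\in B_r(x)\}$. Let $E_r$ be the operator of averaging over blocks of height $r$. Fix $\alpha>0$ and $p_1>0$, and put $\rho=2^{-\alpha}$ and $p_r=p_1\rho^{r-1}$. The hierarchical Anderson model is
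$$H=\sum_{r\ge1}p_rE_r+V\quad\text{on }\ell^2(\mathbb N_0),$$
where the $V_x$ are i.i.d. real random variables. Its spectral dimension is $d_s=2/\alpha$.

Up to a sign and an additive constant, $\sum p_rE_r$ is Dyson's hierarchical Laplacian. It is the discrete form of the Taibleson–Vladimirov operator $\mathfrak D^\alpha$, whose Schrödinger perturbations are studied by Bendikov, Grigor'yan and Molchanov [1, 2]. A central question about these operators is whether disorder can produce an Anderson transition.

### Previous results

Bovier [3] conjectured that for $d_s>4$ and weak disorder there is a special energy with delocalized states. Numerical evidence for such an energy was reported in [4].

Molchanov [5] proved pure point spectrum for Cauchy potentials. Kritchevski [6] treated general densities for $d_s<4$, and laws with a Cauchy component for all $d_s$.

The strongest results are those of von Soosten and Warzel [7]. They proved pure point spectrum in all dimensions for densities bounded by $C/(1+v^2)$. They obtained dynamical localization and Poisson statistics under a non-concentration assumption on the renormalized densities. They verified it in three cases: $d_s<2$; Gaussian potentials with $d_s<4$; and laws with a Cauchy component. They conjectured that it holds in general [7, 8].

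All these results use a density, and I know of no localization theorem for this model with a singular law. For Bernoulli potentials the Wegner estimate is false: if $V_0=V_1$, then $\delta_0-\delta_1$ is an eigenvector, so the density of states has atoms.

Recent results for other models do not cover this case. The Bernoulli theorems [9, 10] concern spectral edges and hopping that decays at least exponentially. The power-law theorem [11] requires a Hölder law and strong disorder. The "hierarchical Anderson–Bernoulli model" of [12] is a different operator, the nearest-neighbour Laplacian with a hierarchical potential.

### New results

A law is *non-degenerate* if it is not a point mass.

**Theorem A.** *Let $\alpha>0$ and let $V_0$ have any non-degenerate law. For every bounded interval $I$ and every $\kappa<\alpha^2/(1+\alpha)$,*
$$\mathbb E\,\sup_{|f|\le 1_I}\ \sum_x 2^{\kappa d(0,x)}\,|\langle\delta_x,f(H)\delta_0\rangle|^2<\infty ,\tag{1}$$
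*where the supremum is over Borel functions. Almost surely $H$ has pure point spectrum, with an orthonormal basis of eigenfunctions satisfying $\sum_x2^{\kappa d(0,x)}|\psi(x)|^2<\infty$.*

Taking $f(E)=e^{-itE}1_I(E)$ gives dynamical localization.

**Corollary.** *On $L^2(\mathbb Q_2)$, let $H=\mathfrak D^\alpha+\sum_B\sigma_B1_B$, where $B$ runs over the unit balls and the $\sigma_B$ are i.i.d. with an arbitrary law. Then $H$ almost surely has pure point spectrum.*

Indeed, on functions constant on unit balls, $\mathfrak D^\alpha=1-\sum p_rE_r$ with $p_1=1-\rho$. So Theorem A applies with potential $-\sigma$, the constant case being trivial. On the orthogonal complement, $H$ is diagonal in the Haar basis; see [2, §3].

For a block $B$ of height $r$, let $H_B$ be the restriction of $\sum_{s\le r}p_sE_s+V$ to $\ell^2(B)$. Put
$$\varphi_B=2^{-r/2}1_B,\qquad g_B(z)=\langle\varphi_B,(H_B-z)^{-1}\varphi_B\rangle .$$
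Let $\varrho_{r,E}$ be the density of $1/g_B(E)$, when it exists. Assumption 1.1 of [7] is that $\sup_{E\in I}\|\varrho_{r,E}\|_\infty=O(2^{(\alpha-\delta)r})$ for some $\delta>0$.

**Theorem B.** *Let $V_0$ have a bounded density. Let $\Omega$ be the open set of points near which this density is bounded below by a positive constant. For every $\alpha>0$ and every compact $I\subset\bigcup_{k\ge0}(\Omega+p_1+\dots+p_k)$,*
$$\sup_{r}\sup_{E\in I}\|\varrho_{r,E}\|_\infty<\infty .$$

In particular, for Gaussian potentials the conditional results of [7, §2] hold in every dimension. They include Poisson eigenvalue statistics at each Lebesgue point of the density of states. They also include the bounds on inverse participation ratios with which [7] excludes a special delocalized energy. The range $d_s>4$ of Bovier's conjecture was left open there.

### The renormalization group

Let $\mathbb T=\mathbb R\cup\{\infty\}$ be the projective line, with arc length $2\,dy/(1+y^2)$. Define
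$$T(y)=\frac{\rho y}{1+y},\qquad y\diamond y'=T\Big(\frac{y+y'}2\Big),$$
where a sum with an infinite term is $\infty$. For measures, $\mu\diamond\nu$ is the image of $\mu\otimes\nu$ under $\diamond$.

For $B$ of height $r$, put $Y_B=p_{r+1}g_B$. If $B'$ and $B''$ are the two halves of $B$, the rank-one resolvent formula gives
$$Y_B(E)=Y_{B'}(E)\diamond Y_{B''}(E),\qquad Y_{\{x\}}(E)=p_1/(V_x-E).\tag{2}$$
This holds at every real $E$, because all residues have the same sign and poles cannot cancel.

**Theorem C.** *Let $\mathcal C$ be a weakly compact set of non-degenerate laws on $\mathbb T$, and let $\gamma>\rho$. There is $C$ such that, if $\mu_0\in\mathcal C$ and $\mu_{r+1}=\mu_r\diamond\mu_r$, then*
$$\int\min(|y|,1)\,d\mu_r\le C\gamma^r\quad\text{for all }r.\tag{3}$$

The map $T$ has an attracting fixed point $0$ and a repelling fixed point $y_*=\rho-1$. Section 3 shows that a non-degenerate orbit cannot stay near $\delta_{y_*}$, and that convergence to $\delta_0$ is stable. Sections 4–6 exclude all other behaviour: a limiting orbit would have to be absolutely continuous, and would then converge to $\delta_0$. Section 7 derives Theorem A from an exact identity that replaces spectral averaging. Section 8 proves Theorem B.

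The recursion (2) is that of [7], rescaled, and the use of Cauchy laws goes back to [5]. I also borrow Bernoulli decompositions [13], Furstenberg's martingale and maximal-atom arguments [14], and uniform perfectness as a source of smoothing [15]. Identity (12) is a finite-dimensional relative of Aleksandrov–Clark theory. Everything needed from these sources is proved below. Only binary branching and geometric $p_r$ are treated, and the exponent in (1) is not claimed to be optimal.

## 2. Orbits

Laws on $\mathbb T$ carry the weak topology, and sequences of laws carry the product topology. "Möbius map" means an element of $PSL_2(\mathbb R)$. For finite $y$, the map $A_y(x)=x\diamond y$ is Möbius, $A_y(\infty)=\rho$, and $A_y^{-1}A_{y'}$ is translation by $y'-y$.

The operation $\diamond$ is continuous except at $(\infty,\infty)$. To take limits, we enlarge the class of trajectories. Call a pair of laws $(\mu,\mu')$ a *step* if
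$$\mu'\ge\mu\diamond\mu-\tfrac12\mu\{\infty\}^2\,\delta_\rho .$$
Thus $\mu'$ is the law of $Y\diamond Y'$, with $Y,Y'$ independent of law $\mu$, except that the value is arbitrary on half of the event $Y=Y'=\infty$.

An *orbit* is a sequence of laws whose consecutive pairs are steps. We realize $k$ steps on a binary tree with $2^k$ independent leaves. We will prove (3) for all orbits.

**Lemma 1.** *The set of steps is closed. For any step, $\operatorname{supp}\mu'\supset\operatorname{supp}\mu\diamond\operatorname{supp}\mu$. If an orbit starts at a non-degenerate law $\mu_0$, then every $\mu_r$ is non-degenerate, and $\mu_r$ has at least three support points for $r\ge3$.*

*Proof.* Let $N=\{|y|>R\}\cup\{\infty\}$. Let $u,v,a$ be the $\mu$-masses of its positive part, its negative part and $\infty$. Pairs in $N^2$ are mapped into $T(N)$, except for mass at most $2uv+a^2/2\le\mu(N)^2/2$. Outside $N^2$ the operation is continuous. Passing to a weak limit, and then letting $R\to\infty$, proves closedness.

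The support inclusion follows from the definition. Two finite support points produce three support points. The set $\{x,\infty\}$ produces the distinct points $Tx$ and $\rho$. If $Tx=\infty$, the next step produces the finite points $T\rho$ and $\rho$. ∎

We call such orbits non-degenerate.

## 3. Orbits near a fixed point

A law is *$b$-close to* $y_0$ if it gives mass more than $1-b$ to $(y_0-b,y_0+b)$.

A law is *$\varepsilon$-flat at scale* $\delta$ if a variable $Y$ with this law can be realized so that
$$\mathbb P(|Y-X-U|>\varepsilon\delta)\le\varepsilon ,\tag{4}$$
where $U$ is uniform on $[-\delta/\varepsilon,\delta/\varepsilon]$ and independent of the real random variable $X$.

**Lemma 2.** *Let $y_0\in\{0,y_*\}$ satisfy $\lambda:=T'(y_0)<2$. Fix $\theta\in(1/2,2^{-1/2})$ with $\lambda\theta<1$, and fix $\varepsilon>0$. The following holds for all small $b$. Let $(\nu_r)$ be a non-degenerate orbit whose terms are all $b$-close to $y_0$. Then:*

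1. *Some $\nu_r$ has two support points within $\varepsilon$ of $y_0$.*
2. *There are a neighbourhood $\mathcal U$ of $(\nu_r)$, a time $r_0$ and scales $\Delta_r=\Delta_0(\lambda\theta)^r$ with this property. If $(\mu_r)\in\mathcal U$ is an orbit, $r\ge r_0$, and $\mu_0,\dots,\mu_r$ are $b$-close to $y_0$, then $\mu_r$ is $\varepsilon$-flat at scale $\Delta_r$.*

*Proof.* Choose $\eta>0$ with $(1+\eta)^2\le2\theta$ and $(1-\eta)^2(1-2\eta)>2\theta^2$. Choose $\beta\le\varepsilon$ so that $|T'/\lambda-1|\le\eta$ on $J=[y_0-\beta,y_0+\beta]$. For small $b\le\eta$, the maps $A_y$ with $|y-y_0|\le2b$ contract $J$ uniformly into a compact subset of its interior.

*Two nearby support points.* Pick $w_r\in\operatorname{supp}\nu_r$ within $b$ of $y_0$, and put $G_r=A_{w_r}\cdots A_{w_3}$. Since $|G_rJ|\to0$, these maps leave every compact set. A subsequence therefore converges to a constant on the complement of one point, and this constant is interior to $J$.

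Apply the maps to three support points of $\nu_3$. We find a time $r_1$ at which $\nu_{r_1}$ has two support points in the interior of $J$, less than $b$ apart. This proves the first assertion.

*Propagating a fluctuation.* A *$(\sigma,v)$-pair* for $\mu$ is an exchangeable pair $(Y,\tilde Y)$ with marginals $\mu$ such that:

- $Y=\tilde Y$ unless both lie in $J$;
- $D=Y-\tilde Y$, taken to be $0$ when $Y=\tilde Y$, satisfies $|D|\le\sigma$ and $\mathbb ED^2=v\sigma^2$.

We may decrease $v$ by mixing with the diagonal coupling. Put $\Delta_r=b(\lambda\theta)^{r-r_1}$. By exchanging a little mass between neighbourhoods of the two support points, every law near $\nu_{r_1}$ has a $(\Delta_{r_1},v_1)$-pair, with a fixed $v_1>0$. This defines $\mathcal U$.

Suppose $\mu_r$ is $b$-close to $y_0$ and has a $(\sigma,v)$-pair with $\sigma\le b$ and $v\le\eta^3$. Call the pair *quiet* if $|D|\le\eta\sigma$ and both entries are within $2b$ of $y_0$. This has probability at least $1-b-v/\eta^2\ge1-2\eta$.

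Take an independent copy $(Y',\tilde Y')$. Let $\mathcal G$ be the event that one pair is quiet and the other lies in $J$. On $\mathcal G$ use $(Y\diamond Y',\tilde Y\diamond\tilde Y')$, and couple the rest of $\mu_{r+1}$ diagonally.

On $\mathcal G$ both new entries lie in $J$, and their difference is $T'(\xi)(D+D')/2$ for some $\xi\in J$. Its modulus is at most $\lambda(1+\eta)^2\sigma/2\le\lambda\theta\sigma$. The event $\mathcal G$ is invariant under swapping either pair, so $\mathbb E[DD';\mathcal G]=0$. We obtain a $(\lambda\theta\sigma,v')$-pair with
$$v'\ge\frac{(1-\eta)^2(1-2\eta)}{2\theta^2}\,v .$$
The factor exceeds $1$. Hence, from a fixed time on, $\mu_r$ has a $(\Delta_r,\eta^3)$-pair for as long as $b$-closeness persists.

*Flatness.* Fix a large $k$. Place independent pairs at the $2^k$ leaves of a tree from time $r-k$ to time $r$, and write $\sigma=\Delta_{r-k}$. Given the unordered pairs, the leaves are $c_i+\xi_ih_i$, with independent fair signs $\xi_i$ and $0\le h_i\le\sigma/2$.

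With probability at least $1-2^kb-o_k(1)$, all entries are within $2b$ of $y_0$ and $\sum h_i^2\ge\eta^32^k\sigma^2/8$. If $b$ is small depending on $k$, the root then equals
$$\text{const}+\sum_ia_i\xi_ih_i+O_k(\sigma^2),\qquad \tfrac12\le a_i(2/\lambda)^k\le2 .$$
Each summand, and also the error, is at most $\ell=(2\theta)^{-k}\Delta_r$. The standard deviation $s$ of the sum is at least $c(\sqrt2\theta)^{-k}\Delta_r$. Thus $\ell/\Delta_r\to0$ and $s/\Delta_r\to\infty$ as $k\to\infty$.

By the Berry–Esseen theorem, the distribution function of the sum is within $C\ell/s$ of the Gaussian one. So the quantile coupling puts the root within $o_k(1)\Delta_r$ of a conditionally Gaussian variable $X$, with probability $1-o_k(1)$. The conditional laws of $X$ and $X+U$ differ by $O(\Delta_r/(\varepsilon s))$ in total variation. Choosing $k$ large and then $b$ small gives (4). ∎

**Proposition 3.** *Let $\gamma\in(\rho,1)$. For all small $b$, every non-degenerate orbit that is always $b$-close to $0$ has a neighbourhood in which all orbits satisfy (3) with one constant.*

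*Proof.* It suffices to obtain the bound $C(r+1)\gamma^r$ for each $\gamma$. Choose $R$ with $\rho R+1\le R$ and $\rho/(1-1/R)\le\gamma$, and put $K=6/\rho^2$. Apply Lemma 2 with $\theta=0.6$, a small $\varepsilon$, and $b\le\varepsilon$. Increase $r_0$ so that $\Delta_{r_0}\le\varepsilon b$.

Let $Y_r$ have law $\mu_r$ and put $W_r=1/Y_r$. Set $M_r=\gamma^{r-r_0}/\Delta_{r_0}$. We claim that, as long as $b$-closeness persists, all intervals $I$ satisfy
$$\mathbb P(W_r\in I)\le\begin{cases}M_r(|I|+K\Delta_r),&I\subset[-R,R],\\ M_r(|I|+\Delta_r),&I\subset[-\frac12,\frac12].\end{cases}\tag{5}$$
This is trivial at $r=r_0$. Assume it at time $r$, and drop that index. In the induction step, $C$ depends only on $\rho$ and $R$.

Let $I\subset[-R,R]$ and $I'=\rho I-1\subset[-R,R]$. If $W_{r+1}\in I$, then either $h:=2/(Y+Y')\in I'$ or $Y=Y'=\infty$. At the cost of a factor $2$, assume $|Y|\ge|Y'|$.

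Condition on a finite value $Y'=y'$. Then
$$W=\frac{h}{2-y'h},\qquad\frac{dW}{dh}=\frac2{(2-y'h)^2}.$$
Since $|W|\le|h|$, we have $|2-y'h|\ge1$. So $W$ lies in at most two intervals in $[-R,R]$, of total length at most $2|I'|$. The conditional probability is therefore at most $CM(|I|+\Delta)$. This bound also holds for $y'=\infty$.

Use (4) for $Y'$. Let $\mathcal G$ be the event that $|Y'|<b$ and $|Y'-X-U|\le\varepsilon\Delta$. On this event $|X|\le3b$. Its complement is independent of $Y$ and contributes at most $C\varepsilon M(|I|+\Delta)$.

On $\mathcal G$, split $I'$ into $I_0=I'\cap[-\frac12,\frac12]$ and at most two other intervals.

- If $h\in I_0$, then given $Y'$, the variable $W$ lies in a subinterval of $[-\frac12,\frac12]$ of length at most $(\frac12+\varepsilon)|I_0|$. The contribution is at most $M((\frac12+\varepsilon)|I_0|+\Delta)$.
- Let $I_1$ be one of the other intervals, and let $S=\{2/h:h\in I_1\}$, so that $2/R\le|s|\le4$ on $S$. Then $Y+X+U$ lies within $\varepsilon\Delta$ of $S$. Given $X$ with $|X|\le3b$, the density of $Y+X+U$ at such a point $s$ is
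$$\frac{\varepsilon}{2\Delta}\,\mathbb P\big(|Y+X-s|\le\Delta/\varepsilon\ \big|\ X\big)\le(1+C\varepsilon)\frac M{s^2},$$
by (5). Since $\int_Ss^{-2}ds=|I_1|/2$, the contribution is at most $M((\frac12+C\varepsilon)|I_1|+C\varepsilon\Delta)$.

Altogether,
$$\mathbb P(W_{r+1}\in I)\le M\big((\rho+C\varepsilon)|I|+C\varepsilon\Delta+2\Delta\,1_{I_0\ne\emptyset}\big).$$
If $I\subset[-\frac12,\frac12]$, then $I_0=\emptyset$. Since $\Delta_{r+1}\ge\rho\Delta/2$, this proves (5) at time $r+1$ when $\varepsilon$ is small.

Put $e_r=\mathbb E\min(|Y_r|,1)$. Since $|Ty|\le\gamma|y|$ for $|y|\le1/R$,
$$e_{r+1}\le\gamma e_r+2\,\mathbb P(|W_r|\le R).$$
Hence $e_r\le C'(r+1)\gamma^r$, provided all earlier terms are $b$-close to $0$. For large $r$ this bound is below $b^2$, which itself implies $b$-closeness. Shrink the neighbourhood so that $b$-closeness holds until that time. The estimate then holds forever. ∎

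**Proposition 4.** *For small $b$, no non-degenerate orbit is always $b$-close to $y_*$.*

*Proof.* Suppose there is one. In the coordinate $Z=Y-y_*$, the recursion is
$$Z_{\rm new}=\frac{s}{2\rho+s},\qquad s=Z+Z'.$$
We choose a small $\beta$, then $\varepsilon\le\beta$, then $b\ll\varepsilon$.

*Case $\rho\le1/2$.* Put $u(z)=\min(z^2,\beta^2)$. Since $|Z_{\rm new}|\ge|s|/(1+|s|)$, we have $u(Z_{\rm new})\ge(1+\beta)^{-2}u(s)$.

On the event $|Z|,|Z'|\le\beta/2$, expand $s^2$; the cross term has nonnegative expectation. On the event $|Z|>\beta/2$, $|Z'|<b$, we have $u(s)\ge(1-2b/\beta)^2u(Z)$, and symmetrically. Therefore
$$\mathbb Eu(Z_{r+1})\ge2(1-b)(1-2b/\beta)^2(1+\beta)^{-2}\,\mathbb Eu(Z_r).$$
A positive bounded quantity grows exponentially, which is impossible.

*Case $\rho>1/2$.* Now $T'(y_*)=1/\rho<2$, so Lemma 2 applies. Let $S_r$ be the support of $Z_r$.

Suppose first that no set $S_r\cap[-\beta,\beta]$ contains points of both signs. Put $w_r=\mathbb E[|Z_r|;|Z_r|\le\beta]$. By Lemma 2(1), some $w_r$ is positive. If $|Z|,|Z'|\le\beta$ and one of them is below $b$, then
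$$\frac{|Z|+|Z'|}{2\rho+2\beta}\le|Z_{\rm new}|\le\beta .$$
Hence $w_{r+1}\ge(1-b)w_r/(\rho+\beta)$, which is again impossible.

So some $S_r\cap[-\beta,\beta]$ contains two points of opposite signs. Starting from them, construct finite sets $F_r\subset S_r$ by repeating three operations:

1. insert the midpoints of consecutive points;
2. apply $t(z)=z/(\rho+z)$;
3. discard the points outside $[-\beta,\beta]$, except the nearest one on each side.

Inductively $F_r\subset[-3\beta,3\beta]$, and each round multiplies the largest gap by at most $(1+C\beta)/(2\rho)<\theta/\rho$. So the largest gap is $o(\Delta_r)$. The extreme points move away from $0$ until the convex hull of $F_r$ contains $[-\beta,\beta]$.

Put $z_\dagger=1-2\rho<0$ and $J=[z_\dagger-\beta,z_\dagger+\beta]$. The map $t$ repels from $0$, and its other fixed point is positive. So a fixed iterate of $t$ maps $[-\beta,\beta]$ over a neighbourhood of $J$. Since $t(S_r)\subset S_{r+1}$, the support $S_r$ is $o(\Delta_r)$-dense in $J$. Consequently, for large $r$,
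$$m_r=\inf\{\mathbb P(Z_r\in I)/|I|:\ I\subset J\text{ an interval},\ |I|=\Delta_r\}$$
is positive. Also $m_r\le1/\beta$. We show that $m_r$ grows exponentially.

Fill $J$, up to a short remainder, with disjoint intervals of length $\Delta=\Delta_r$. Let $\nu$ be a submeasure of the law of $Z_r$, carried by these intervals, that gives each of them mass exactly $m_r\Delta$.

Let $I\subset J$ have length $\Delta_{r+1}$, and let $S$ be its preimage under $s\mapsto s/(2\rho+s)$. This map fixes $z_\dagger$ with derivative $2\rho>1$. Thus $S$ lies in $J$ at distance at least $c\beta$ from the endpoints, and
$$(1-C\beta)|I|/(2\rho)\le|S|\le\Delta .$$
Let $S^-$ be $S$ shortened by $\varepsilon\Delta$ at both ends.

Use (4) for $Z'$, with $r$ so large that $\Delta\le\varepsilon b$. The convolution of $\nu$ with the law of $U$ has density at least $(1-\varepsilon)m_r$ within $3b$ of $S$. Every translate of $S^-$ has $\nu$-mass at most $2m_r\Delta$. Hence
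$$\mathbb E[\nu(S-Z');|Z'|<b]\ge\mathbb E[\nu(S^--X-U);|X|\le3b]-4\varepsilon m_r\Delta\ge m_r(|S|-C\varepsilon\Delta).$$
Exchanging $Z$ and $Z'$ gives a disjoint event of the same probability. Therefore $m_{r+1}\ge(1-C\beta)m_r/\rho$, a contradiction. ∎

## 4. Complex parameters

Extend $\diamond$ to the closed upper half-plane together with $\infty$. Let $P_z$ be the Cauchy law with centre $\operatorname{Re}z$ and width $\operatorname{Im}z$, and put $P_z=\delta_z$ for $z\in\mathbb T$. Cauchy laws are stable under averaging and equivariant under Möbius maps. Hence
$$P_z\diamond P_{z'}=P_{z\diamond z'}.$$
Define
$$F(z)=\frac{|z|^2}{\operatorname{Im}z},\qquad\Phi(z)=\frac{1+|z|^2}{\operatorname{Im}z},$$
both infinite on $\mathbb T$. These functions are convex, with $F(Tz)=\rho F(z)$ and $\Phi(Tz)\le C\Phi(z)$. Under $P_z$, the density of $1/y$ is at most $F(z)/\pi$.

Consider a tree of height $2k$ whose leaves are marked independently with a probability at least $11/12$. Marked leaves are *healthy*. A node of positive even height is healthy if at least three of its four grandchildren are. Let $q_k$ be the probability that the root is unhealthy. Then $q_{k+1}\le6q_k^2$, so $q_k\le2^{-2^k}$.

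**Lemma 5.** *There are a constant $C_0$ and a variable $D\ge0$, depending only on the marks, with $\mathbb ED\le C\rho^{2k}$ and the following property. Suppose the root is healthy, the values at marked leaves satisfy $\Phi\le K$, and the other leaf values are arbitrary. Then the root value $Z$ satisfies*
$$\Phi(Z)\le C_0^kK,\qquad F(Z)\le DK.\tag{6}$$
*At a real configuration with all nodes finite and a healthy root of value $Y$,*
$$\sum_{x\text{ marked}}(1+y_x^2)\frac{\partial Y}{\partial y_x}\ge\max\Big(\frac{1+Y^2}{C_0^k},\frac{Y^2}D\Big).\tag{7}$$

*Proof.* Let $z_1$ be arbitrary and let $\Phi(z_i)\le K$ for $i=2,3,4$. Put $s=(z_1+z_2)/2$, $w=Ts$ and $w'=z_3\diamond z_4$. Then $\Phi(w')\le CK$, and
$$\Phi\Big(\frac{w+w'}2\Big)\le2\Phi(w')+\frac{|w|^2}{\operatorname{Im}w+\operatorname{Im}w'} .$$
If $|s|\ge2$, then $|w|\le2$ and the last term is at most $4\Phi(w')$. If $|s|<2$, it is at most $F(w)\le4/\operatorname{Im}s\le8K$. So $\Phi(w\diamond w')\le C_0K$, and the first bound in (6) follows by induction.

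Set $D=1$ at marked leaves and $D=0$ at unhealthy nodes. At a healthy node of height $2j$, let $D$ be $\rho^2$ times the average over its grandchildren if all four are healthy, and $C_0^j$ otherwise. Convexity of $F$ and the inequality $F\le\Phi$ give the second bound in (6). Moreover,
$$\mathbb ED_{j+1}\le\rho^2\mathbb ED_j+4q_jC_0^{j+1},$$
so $\mathbb ED_k\le C\rho^{2k}$.

For (7), apply (6) with $y_x+i\varepsilon(1+y_x^2)$ at the marked leaves, and let $\varepsilon\to0$. ∎

**Lemma 6.** *Let $(\mu_r)$ be an orbit with no atoms at $\infty$, and let $\mu_0\ge c\nu$ for some law $\nu$ and $c>0$. For some $k=k(c)$,*
$$\mu_k\ge\tfrac{11}{12}\int G_*\nu\,d\pi(G),$$
*where $\pi$ is a probability measure on a compact set of Möbius maps. This set depends only on $c$ and on tightness bounds for $\mu_0,\dots,\mu_k$ on $\mathbb R$.*

*Proof.* Draw each leaf from $\nu$ with probability $c$, and from the normalized remainder otherwise. Choose $k$ and then $R$ large. With probability at least $11/12$, some leaf is drawn from $\nu$, and all siblings along the path from the first such leaf to the root lie in $[-R,R]$. This event does not involve the value of that leaf. The root is its image under $k$ maps $A_y$ with $|y|\le R$. ∎

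Let $\mathcal O(\mu)$ be the open set of points near which $\mu$ dominates a positive multiple of arc length. Write $\|\nu\|_*$ for the supremum of the density of $1/y$ under $\nu$.

**Lemma 7.** *(a) If $y,y'\in\mathcal O(\mu)$ and $y'$ is finite, then $y\diamond y'\in\mathcal O(\mu\diamond\mu)$.*

*(b) Let $(\mu_r)$ be an orbit with no atoms at $\infty$, and suppose $\infty\in\mathcal O(\mu_0)$. For some $k_0$, there are decompositions $\mu_{k_0+2k}=h_k+u_k$ into positive measures, where $\|h_k\|_*\le C\rho^{2k}$ and $u_k$ has mass $q_k$. In particular, $\mu_{k_0+2k}\to\delta_0$.*

*Proof.* (a) For $y''$ near $y'$, the map $A_{y''}$ carries a neighbourhood of $y$ over a fixed neighbourhood of $y\diamond y'$, with bounded distortion. Integrate over $y''$.

(b) Every point of $\mathbb T$ is the average of two points near $\infty$, at least one of them finite. By (a), $\mathcal O(\mu_1)=\mathbb T$, so $\mu_1\ge cP_i$. By Lemma 6, some $\mu_{k_0}$ is a mixture of laws $P_z$ in which $\Phi(z)\le K$ with probability $11/12$; the remaining parameters lie in $\mathbb T$.

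Run the recursion on the parameters, marking the leaves with $\Phi\le K$. Let $h_k$ and $u_k$ be the contributions of healthy and unhealthy roots, and apply (6). ∎

## 5. No orbit stays uniformly non-degenerate

**Proposition 8.** *No two-sided orbit is contained in a compact set of non-degenerate laws.*

*Proof.* Suppose otherwise, and let $\mathcal K$ be the closure of the set of its terms. By Lemma 1, every $\mu\in\mathcal K$ lies on a two-sided orbit in $\mathcal K$ and has at least three support points.

**Step 1: $\max_{\mu\in\mathcal K}\mu\{\infty\}<1/2$.**

Let $M<1$ be the largest atom that a law in $\mathcal K$ has in the closed arc $(-\infty,0]\cup\{\infty\}=T([-1,0])$. By upper semicontinuity it is attained, say as $\mu'\{Tx\}$ with $x\in[-1,0]$. Let $\mu\in\mathcal K$ precede $\mu'$.

Let $u,w,v,a$ be the $\mu$-masses of $(-\infty,x)$, $\{x\}$, $(x,\infty)$ and $\{\infty\}$. Then $w\le M$, and
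$$M\le w^2+2uv+\tfrac12a^2\le w^2+\tfrac12(1-w)^2 .$$
Suppose $M\ge1/2$. The right side is convex in $w$, equals $1/2$ at $w=0$, and is less than $M$ at $w=M$. So $w=0$, $M=1/2$, and equality holds throughout.

Since $a<1$, this forces $a=0$ and $u=v=1/2$. It also forces almost every pair of points on opposite sides of $x$ to have sum $2x$. Then $\mu$ has only two support points, a contradiction.

**Step 2: a component driven by bounded Möbius maps.**

By compactness there are $R,c>0$ such that every $\mu\in\mathcal K$ has mass more than $\frac12+c$, and two support points, in $(-R,R)$. A superscript $\circ$ denotes restriction to this interval.

Let $\Sigma$ be the set of laws $\sigma$ on $[-R,R]$ such that $\sigma\ge\mu^\circ/2$ for some $\mu\in\mathcal K$. It is a compact set of non-degenerate laws. A *chain* is a two-sided sequence of laws $(\nu_r,\sigma_r)$ with $\sigma_r\in\Sigma$ and $\nu_{r+1}=\nu_r\diamond\sigma_r$. The set of chains is compact and shift-invariant.

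We claim that every two-sided orbit in $\mathcal K$ satisfies $\mu_r\ge c\nu_r$ for some chain. Suppose $m=c\nu\le\mu_r$, where $\nu$ is a law. Then
$$m\otimes\mu_r^\circ+\mu_r^\circ\otimes m-m^\circ\otimes m^\circ\le\mu_r\otimes\mu_r ,$$
so $\mu_{r+1}\ge m\diamond(2\mu_r^\circ-m^\circ)$. The measure in parentheses dominates $\mu_r^\circ$ and has mass in $[1,2]$. Its normalization $\sigma$ therefore lies in $\Sigma$, and $\mu_{r+1}\ge c\,\nu\diamond\sigma$.

Start this construction at time $-N$ with $\nu=\mu_{-N}$, and take a subsequential limit as $N\to\infty$. This proves the claim.

**Step 3: chains are regular at every scale.**

First, the laws $\nu_r$ have no atoms. Otherwise, let $M>0$ be the largest atom in any chain, and let $D_r$ be the set of atoms of $\nu_r$ of mass $M$. Choose a chain maximizing $|D_0|$.

For $\sigma_r$-almost every $y$ we have $A_y^{-1}D_{r+1}\subset D_r$. By maximality, equality holds for $r<0$. So $D_r$ is invariant under a nonzero translation, and $D_r=\{\infty\}$ for all $r<0$. This contradicts $A_y(\infty)=\rho$.

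By compactness, short arcs have small mass uniformly over all chains. We next find $L$ such that
$$\nu_0(I)\le\tfrac12\nu_0(LI)\quad\text{whenever }L|I|\le1,\tag{8}$$
where $LI$ is the concentric dilate of the arc $I$.

Take independent $y_j$ with laws $\sigma_{-j}$. Put $G_j=A_{y_1}\cdots A_{y_j}$ and $M_j=(G_j)_*\nu_{-j}$. This is a measure-valued martingale with mean $\nu_0$.

Use a Hilbert norm metrizing weak convergence, for example a weighted $\ell^2$ norm of Fourier coefficients. The conditional variances of the increments of $M_j$ are almost surely summable. Each is a continuous function of $(G_j,\sigma_{-j-1},\nu_{-j-1})$. This function is positive, because an atomless law is not invariant under a nonzero translation. Hence $G_j$ leaves every compact set. Since short arcs have uniformly small mass, the limit of $M_j$ is a point mass $\delta_X$, and $X$ has law $\nu_0$. In particular, $M_j(I)\to1_I(X)$ almost surely.

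Choose $c_0$ so that arcs of length at most $c_0$ have mass at most $1/2$ in every chain, and have images of length at most $1$ under $A_y^{-1}$ for $|y|\le R$. Put $I_1=\sqrt L\,I$, and let $\tau$ be the first $j$ with $|G_j^{-1}I_1|\ge c_0$. On $\{\tau=\infty\}$ we have $M_j(I)\le1/2$ for all $j$, so $M_j(I)\to0$.

On $\{\tau<\infty\}$, the arc $G_\tau^{-1}I_1$ has length in $[c_0,1]$. Recall that an arc with endpoints $a,a'$ carries the Möbius-invariant metric $|a-a'|\,|dx|/(|x-a||x-a'|)$, written in chordal distances. The length of $I$ in the metric of $I_1$ is $O(L^{-1/2})$. So is the length of $\mathbb T\setminus LI$ in the metric of $\mathbb T\setminus I_1$.

It follows that $G_\tau^{-1}I$ and $G_\tau^{-1}(\mathbb T\setminus LI)$ have arc length $O(L^{-1/2}/c_0)$. For large $L$ this gives $M_\tau(I)\le1/3$ and $M_\tau(LI)\ge2/3$. Optional stopping proves (8).

Iterating (8) gives $\nu_r(I)\le C|I|^\zeta$ for some $\zeta>0$.

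**Step 4: no law in $\mathcal K$ has an atom at $\infty$.**

For $\mu\in\mathcal K$, let $j\ge c$ be the mass of its continuous part, $f$ the total mass of its finite atoms, and $a=\mu\{\infty\}$. Let $n$ be the total mass of its atoms at negative points and at $\infty$. Primes refer to the next law on the orbit.

A continuous variable plus an independent finite one is continuous. A negative or infinite output needs a finite negative input together with another finite input, or two infinite inputs. Hence
$$j'\ge j(2f+j),\qquad n'\le2f(n-a)+a^2/2 .$$
We have $2f\le(1-c/2)(2f+j)$, and $a<2f+j$ by Step 1. Therefore $n'/j'\le(1-c/2)\,n/j$.

The ratio $n/j$ is at most $1/c$ along a two-sided orbit, so it vanishes. Thus all steps in $\mathcal K$ are exact, and $\mathcal K$ is tight on $\mathbb R$.

**Step 5: a uniform Hölder bound on $\mathcal K$.**

By Lemma 6 and Step 3, each law in $\mathcal K$ dominates $11/12$ times a law satisfying $\nu(I)\le C|I|^\zeta$, uniformly. Realize $\mu\in\mathcal K$ on a tree of height $2k$, and mark the leaves drawn from this component.

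If the root is healthy, (7) shows that its derivative with respect to some marked leaf, measured in arc length, is at least $(4C_0)^{-k}$. Given the other leaves, the root is a Möbius function of that leaf. The set where this derivative bound holds is an arc or the whole circle. Its intersection with the preimage of an arc $I$ consists of at most two arcs, each of length at most $(4C_0)^k|I|$. Summing over the leaves,
$$\mu(I)\le2^{-2^k}+C^{k+1}|I|^\zeta .$$
Take $2^k$ of order $\log(1/|I|)$. This gives $\mu(I)\le C|I|^{\zeta/2}$, and in particular
$$\mu(|y|>t)\le Ct^{-\zeta/2}.\tag{9}$$

**Step 6: every $\mu\in\mathcal K$ is absolutely continuous.**

Let $m$ be a large integer. Realize $\mu$ on a tree with $2^k\in[m^2,2m^2]$ leaves. Mark the leaves drawn from the component $c\nu$ of Step 2.

Partition $\mathbb R$ into cells $Q$ of length $2^{-0.9m}$, and let $Q^+$ be the $2^{-0.95m}$-neighbourhood of $Q$. Call $Q$ *good* if $\nu(Q^+)\le\frac32\nu(Q)$. By averaging over translates of the grid, we may assume that the good cells have total mass at least $1/2$.

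For a good cell of positive mass and $|\eta|\ge2^{0.96m}$,
$$\Big|\int_Qe^{i\eta y}d\nu(y)\Big|\le(1-c_1)\nu(Q).\tag{10}$$
Indeed, after increasing $L$, (8) holds for short Euclidean intervals and Euclidean dilates. For any phase $\vartheta$, the set where $\eta y$ is within $\pi/L$ of $\vartheta+2\pi\mathbb Z$ consists of intervals whose $L$-dilates do not overlap. Its mass in $Q$ is thus at most $\frac12\nu(Q^+)\le\frac34\nu(Q)$. This gives (10).

Reveal the marks, the values of the unmarked leaves, and the cells of the marked leaves. Call these data *good* if:

- at least $c2^k/4$ marked leaves lie in good cells; and
- some compatible configuration $y^0$ has all nodes bounded by $2^{\sqrt m}$.

By a binomial estimate and (9), the data are bad with probability at most $e^{-c'm^2}+Cm^22^{-\zeta\sqrt m/2}$. This is summable in $m$.

Fix good data. At $y^0$, every average $s$ of two sibling nodes satisfies $|1+s|^{\pm1}\le C2^{\sqrt m}$, because $(1+s)^{-1}=1-T(s)/\rho$. Since $k=O(\log m)$, the first partial derivatives of the root lie between $2^{-o(m)}$ and $2^{o(m)}$, and the second derivatives are at most $2^{o(m)}$. These bounds hold on the whole compatible box, whose sides have length $2^{-0.9m}$.

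Linearize at $y^0$ and apply (10) to the conditionally independent leaves. For $2^{m-1}\le|\xi|\le2^{m+1}$, the conditional characteristic function of the root is bounded in modulus by
$$(1-c_1)^{cm^2/4}+2^{m-1.8m+o(m)}\le2^{-0.7m}.$$
By Plancherel's theorem, the $m$-th smooth dyadic frequency piece of $\mu$ is the sum of a function with $L^2$ norm $O(2^{-0.2m})$ and a function whose $L^1$ norm is summable in $m$. Hence $\mu\in L^1+L^2$.

**Step 7: conclusion.**

Take an orbit $(\mu_r)$ in $\mathcal K$. A convolution of two densities is lower semicontinuous, being an increasing limit of convolutions of bounded ones. So $\mathcal O(\mu_r)$ has full $\mu_r$-measure.

If some $\mathcal O(\mu_r)$ contains $\infty$, Lemma 7(b) gives $\delta_0\in\mathcal K$, a contradiction. Assume that none does.

On a tree of height $2k$ with leaf law $\mu_0$, mark a leaf $y$ if $|y|\le K$ and $[y-1/K,y+1/K]\subset\mathcal O(\mu_0)$. For a large fixed $K$, this has probability at least $11/12$.

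Translate all marked leaves by $t\in[-1/K,1/K]$. By Lemma 7(a), every node of height $j$ stays in $\mathcal O(\mu_j)$, and so stays finite. If the root is healthy, (7) and the positivity of all partial derivatives give
$$\frac{dY}{dt}\ge\frac{Y^2}{C_KD}.$$
Since $Y(t)$ does not blow up for $|t|\le1/K$, we get $|Y(0)|\le KC_KD$. As $\mathbb ED\le C\rho^{2k}$ and $q_k\to0$, it follows that $\mu_{2k}\to\delta_0$. This is again a contradiction. ∎

## 6. Proof of Theorem C

We may assume $\gamma<1$. Fix $b$ for which Propositions 3 and 4 hold, and fix a metric for weak convergence.

A step between point masses has the form $(\delta_y,\delta_{Ty})$. Since steps form a closed set, an orbit that stays within $\varepsilon$ of point masses $\delta_{y_r}$ satisfies $\operatorname{dist}(y_{r+1},Ty_r)=o(1)$ as $\varepsilon\to0$, uniformly. The iterates of $T$ converge to the attracting point $0$ uniformly outside any neighbourhood of $y_*$. So we can fix $\varepsilon$ such that every such orbit is either eventually always $b$-close to $0$, or always $b$-close to $y_*$.

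Suppose a non-degenerate orbit $(\mu_r)$ does not converge to $\delta_0$. Let $\mathcal N$ consist of $\mu_0$ and all laws at distance at least $\varepsilon$ from the point masses. This is a compact set of non-degenerate laws.

Suppose first that the orbit spends arbitrarily long stretches outside $\mathcal N$. Shift it to the last visit before each such stretch, and take a limit. We obtain an orbit that starts in $\mathcal N$ and afterwards stays within $\varepsilon$ of point masses. It is non-degenerate by Lemma 1. By Proposition 4, it is eventually always $b$-close to $0$. The neighbourhood that Proposition 3 provides for its tail contains a shift of $(\mu_r)$. Hence $\mu_r\to\delta_0$, a contradiction.

So the visits to $\mathcal N$ have bounded gaps. By Lemma 1, the laws reachable from $\mathcal N$ in boundedly many steps form a compact set of non-degenerate laws. A limit of shifts of $(\mu_r)$ is a two-sided orbit in this set, contradicting Proposition 8.

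Thus every non-degenerate orbit converges to $\delta_0$. Applying Proposition 3 to a tail, each such orbit has a neighbourhood on which (3) holds uniformly. The orbits starting in $\mathcal C$ form a compact set, so finitely many neighbourhoods suffice. ∎

## 7. Proof of Theorem A

Fix a compact interval $I$ and $\gamma\in(\rho,1)$. Let $\Lambda=B_N(0)$. Add to each $V_x$ an independent variable uniform on $[0,1/N]$, and keep the notation $H_B$, $Y_B$ for the perturbed potential.

The laws of $Y_{\{x\}}(E)$, for all $N$ and all $E$ in a compact set, lie in one compact set of non-degenerate laws. Put $\chi_B=Y_B^2/(1+Y_B^2)$. By Theorem C, for $B$ of height $r$,
$$\mathbb E\chi_B(E)\le C\gamma^r,\tag{11}$$
uniformly in $N$ and locally uniformly in $E$.

Almost surely $Y_B$ has $|B|$ distinct poles. Indeed, a fixed energy is almost surely not an eigenvalue of $H_B$, so the two independent halves of a block have disjoint spectra. The claim follows from (2) by induction. Thus $H_\Lambda$ has simple eigenvalues $\lambda$, with normalized eigenvectors $\psi_\lambda$, and $Y_\Lambda(\lambda)=\infty$ for each of them.

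The next lemma transfers (11) from fixed energies to the random eigenvalues.

**Lemma 9.** *If $B\subsetneq\Lambda$ is a block of height $r$ and $x\in\Lambda\setminus B$, then*
$$\mathbb E\sum_{\lambda\in I}|\psi_\lambda(x)|^2\chi_B(\lambda)\le C\gamma^r .$$

*Proof.* Write $p=p_{r+1}$, $\varphi=\varphi_B$ and $Y=Y_B$. On $\ell^2(\Lambda\setminus B)\oplus\ell^2(B)$,
$$H_\Lambda=\begin{pmatrix}A&u\varphi^*\\ \varphi u^*&H_B+\tau\varphi\varphi^*\end{pmatrix}.$$
Here $\tau\in\mathbb R$ and $u$ are deterministic, $\|u\|\le Cp$, and $A$ is independent of $Y$. By the Schur complement formula, the upper left block of $(H_\Lambda-z)^{-1}$ is
$$(A-s(z)uu^*-z)^{-1},\qquad s(z)=\frac{Y(z)}{p+\tau Y(z)} .$$
Let $s_0=(\tau+ip)^{-1}$, the value of $s$ when $Y=-i$. Put $A_0=A-s_0uu^*$. Then $\operatorname{Im}A_0\ge0$ and $\|A_0-A\|\le Cp$.

For $v\in\ell^2(\Lambda\setminus B)$, the Herglotz representation gives a positive measure $m_v$ of mass $\|v\|^2$ with
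$$\langle v,(A_0-z)^{-1}v\rangle=\int\frac{dm_v(E)}{E-z},\qquad\operatorname{Im}z<0 .$$
By the resolvent identity, the difference between this function and $\langle v,(H_\Lambda-z)^{-1}v\rangle$ is $Y(z)+i$ times a function holomorphic in the lower half-plane. So the two functions agree, with multiplicity, at the zeros of $Y+i$.

All these zeros lie in the lower half-plane. They are exactly the poles of the rational function $Y/(Y+i)$, which vanishes at infinity. Expanding this function in partial fractions shows that it has the same integral against $m_v$ and against the spectral measure of $v$ for $H_\Lambda$. On $\mathbb R$ its real part is $\chi_B$. Hence
$$\langle v,\chi_B(H_\Lambda)v\rangle=\int\chi_B(E)\,dm_v(E).\tag{12}$$
The measure $m_v$ depends only on $v$ and on the potential outside $B$.

To localize in energy, choose smooth compactly supported $w,w_1:\mathbb R\to[0,1]$, with $w=1$ on $I$ and $w_1=1$ on $\operatorname{supp}w$. Put $v=w(A)\delta_x$. Fourier inversion and Duhamel's formula give $\|w(H_\Lambda)\delta_x-v\|\le Cp$.

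For $t\ge0$ we have $\int e^{itE}dm_v=\langle v,e^{itA_0}v\rangle$, and $e^{itA_0}$ is a contraction. So this quantity differs from $\langle v,e^{itA}v\rangle$ by at most $Cpt$. Since $w_1(A)v=v$, Fourier inversion gives $\int(1-w_1)\,dm_v\le Cp$. Therefore
$$\sum_{\lambda\in I}|\psi_\lambda(x)|^2\chi_B(\lambda)\le\int w_1\chi_B\,dm_v+Cp .$$
Average over the potential in $B$ and use (11). ∎

Put $a=1-\rho$. If $|y|,|y'|<a$, then $|y\diamond y'|<a$.

Call a block $B\subset\Lambda$ a *centre* for $\lambda$ if, for every block $\tilde B$ with $B\subset\tilde B\subsetneq\Lambda$, the sibling of $\tilde B$ satisfies $|Y(\lambda)|<a$. Since $Y_\Lambda(\lambda)=\infty$, downward induction shows that $|Y_{\tilde B}(\lambda)|\ge a$ for all these $\tilde B$. So each $\lambda$ has at most one centre of each height, and ancestors of a centre are centres.

Let $\epsilon_j(\lambda)$ be the squared norm of $\psi_\lambda$ outside its centre of height $j$, or $1$ if there is no such centre. If $B_j(x)$ is not a centre, then for some $r\ge j$ the sibling $B$ of $B_r(x)$ has $\chi_B(\lambda)\ge a^2/(1+a^2)$. Lemma 9 gives
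$$\mathbb E\sum_{\substack{\lambda\in I\\ B_j(x)\text{ not a centre}}}|\psi_\lambda(x)|^2\le C\gamma^j,\qquad \mathbb E\sum_{\lambda\in I}\epsilon_j(\lambda)\le C2^N\gamma^j .\tag{13}$$
The second bound is the sum of the first over $x\in\Lambda$.

Let $i\le j<N$, and let $\mathcal E$ be the set of eigenvalues in $I$ having $B_i(0)$ as a centre. The $2^{N-i}$ blocks of height $i$ are equivalent under symmetries of the tree, and centres are unique. Hence
$$\mathbb E\sum_{\lambda\in\mathcal E}\epsilon_j(\lambda)\le C2^i\gamma^j .$$

For $|f|\le1_I$, split the eigenfunction expansion of $f(H_\Lambda)\delta_0$ according to whether $\lambda\in\mathcal E$. Use orthogonality for $\lambda\notin\mathcal E$, and the triangle and Cauchy–Schwarz inequalities for $\lambda\in\mathcal E$:
$$\|1_{B_j(0)^c}f(H_\Lambda)\delta_0\|^2\le2\sum_{\lambda\in I\setminus\mathcal E}|\psi_\lambda(0)|^2+2\sum_{\lambda\in\mathcal E}\epsilon_j(\lambda).$$
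The right side does not depend on $f$, and its expectation is at most $C(\gamma^i+2^i\gamma^j)$. Write $\gamma=2^{-\alpha'}$ and take $i=\lfloor\alpha'j/(1+\alpha')\rfloor$. Then
$$\mathbb E\sup_{|f|\le1_I}\|1_{B_j(0)^c}f(H_\Lambda)\delta_0\|^2\le C2^{-j\alpha'^2/(1+\alpha')}.\tag{14}$$

The direct sum of the perturbed operators $H_B$, over all blocks of height $N$, differs from $H$ by an operator whose norm tends to $0$. Fatou's lemma therefore gives (14) for $H$, with the supremum over continuous $f$. After enlarging $I$, Borel functions are included by approximation in $L^2$ of the spectral measure of $\delta_0$. Since $\alpha'<\alpha$ is arbitrary, summing over $j$ proves (1).

By (1), the set $\{e^{-itH}1_I(H)\delta_0:t\in\mathbb R\}$ is almost surely precompact. By the RAGE theorem, $1_I(H)\delta_0$ lies in the pure point subspace. By symmetry the same holds for every $\delta_x$, and we may let $I$ exhaust $\mathbb R$. So the spectrum is pure point.

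Finally, the vectors $1_{\{\lambda\}}(H)\delta_x$ span each eigenspace and have finite weighted norm by (1). Gram–Schmidt orthogonalization gives the required basis. ∎

## 8. Proof of Theorem B

Let $\mu_r$ be the law of $Y_B(E)$ for $B$ of height $r$. Since $1/g_B=p_{r+1}/Y_B$, we must show that $\|\mu_r\|_*\le C\rho^r$, locally uniformly in $E$.

As in the proof of Proposition 3, $|dW/dh|\le2$ on the region $|Y|\ge|Y'|$. For positive measures this gives
$$\|\nu\diamond\nu'\|_*\le2\big(\|\nu\|_*\,\nu'(\mathbb T)+\|\nu'\|_*\,\nu(\mathbb T)\big).\tag{15}$$
In particular, $\|\mu_r\|_*\le C4^r$ uniformly in $E$. So each $\mu_r$ is tight on $\mathbb R$, uniformly in $E$.

Let $E_0=v_0+p_1+\dots+p_l$ with $v_0\in\Omega$, and put $y_0=p_1/(v_0-E_0)$. For $E$ near $E_0$, the law $\mu_0$ dominates a fixed multiple of arc length on a fixed neighbourhood of $y_0$. The point
$$T^j(y_0)=\frac{p_{j+1}}{v_0+p_1+\dots+p_j-E_0}$$
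is finite for $j<l$ and infinite for $j=l$. By Lemma 7(a), $\infty\in\mathcal O(\mu_l)$, with a uniform neighbourhood and a uniform lower bound.

Lemma 7(b) therefore applies with uniform constants. It gives $\mu_{k_0+2k}=h_k+u_k$ with $\|h_k\|_*\le C\rho^{2k}$.

An unhealthy node has at least two unhealthy grandchildren. So $u_{k+1}$ is dominated by the sum of six measures $(\nu_1\diamond\nu_2)\diamond(\nu_3\diamond\nu_4)$, in which two factors are $u_k$ and two are $\mu_{k_0+2k}$.

Apply (15) twice. Each resulting term contains one norm, which is at most $C16^k$, and three masses, at least one of which is $q_k$. Hence
$$\|u_{k+1}\|_*\le C16^kq_k\le C'\rho^{2k}.$$
This proves the bound at times $k_0+2k$, and (15) gives it at the remaining times. Compactness of $I$ completes the proof. ∎
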